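\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathrm{PP}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{From acylindricity to proper proximality with four shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osin, Toyosawa, and Yang proved that acylindrically hyperbolic groups satisfy a paradoxicality condition called $\PP(2)$, and deduced that the countable ones are properly proximal. They also showed that, for a finitely generated group, $\PP(2)$ amounts to having a strongly quasi-convex free subgroup of rank at least two. We give simpler proofs of both results. The first follows from the four-point inequality and the definition of acylindricity by a pigeonhole argument, with no use of hyperbolically embedded subgroups. The second is obtained, in both directions, without constructing a projection to the free subgroup.
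\end{abstract}

\section{Introduction}

Boutonnet, Ioana, and Peterson \cite{BIP} introduced properly proximal groups in order to prove absence and uniqueness results for weakly compact Cartan subalgebras. Many groups with features of negative curvature were found to have this property, among them non-elementary convergence groups \cite{BIP}, most mapping class groups \cite{HHL}, and various groups acting on trees \cite{DKE}. Recently, Osin, Toyosawa, and Yang \cite{OTY} established it for all countable acylindrically hyperbolic groups. Their proof goes through the following condition.

\begin{defn}[\cite{OTY}]\label{Def:PP}
Let $G$ be a group. Subsets $A\subseteq B\subseteq G$ form an \emph{admissible pair} if $Ag\setminus B$ is finite for every $g\in G$. Condition $\PP(n)$ asks for $n$ admissible pairs $A_i\subseteq B_i$ and $n$ elements $g_i\in G$ such that
\begin{equation}\label{Eq:PP}
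\sum_{i=1}^n\big(\one_{g_iA_i}-\one_{B_i}\big)\ge 1\quad\text{everywhere on }G.
\end{equation}
\end{defn}

The purpose of this note is to give a simpler proof of their main theorem. The geometric terms in the statement are recalled in Section 3.

\begin{thm}[{\cite[Theorem 1.4]{OTY}}]\label{Thm:main}
Let $G$ be a group.
\begin{enumerate}
\item[(a)] If $G$ is acylindrically hyperbolic, then it satisfies $\PP(2)$. If it is also countable, then it is properly proximal.
\item[(b)] If $G$ is finitely generated, then $\PP(2)$ holds for $G$ exactly when some non-cyclic free subgroup of $G$ is strongly quasi-convex.
\end{enumerate}
\end{thm}

We work with a symmetric form of $\PP(2)$. Given $a,b\in G$, we regard $\Sigma=\{a,a^{-1},b,b^{-1}\}$ as a set of four distinct letters.

\begin{defn}\label{Def:table}
A \emph{table} for $a,b\in G$ is a family of subsets $U_s\subseteq G$, $s\in\Sigma$, such that
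\begin{enumerate}
\item[(T1)] the four sets $U_s$ are pairwise disjoint;
\item[(T2)] $U_s\cup sU_{s^{-1}}=G$ for all $s\in\Sigma$;
\item[(T3)] for all $s\in\Sigma$ and $g\in G$, only finitely many $x\in G$ satisfy $x\notin U_s$ and $xg\notin sU_{s^{-1}}$.
\end{enumerate}
\end{defn}

\begin{ex}
In the free group on $a,b$, let $U_s$ be the shadow of $s$ in the Cayley tree, that is, the set of reduced words with first letter $s$. Then $sU_{s^{-1}}$ is the complement of $U_s$. If $x$ is as in (T3), then $x^{-1}$ moves the edge $[1,s]$ into the segment $[1,g]$, which leaves finitely many possibilities for $x$.
\end{ex}

Our proof of part (a) repeats this example in a hyperbolic space. The sets $U_s$ are the shadows of four distant orbit points, and acylindricity says that only finitely many group elements can move a long segment close to a given segment. The only outside fact we use to get $\PP(2)$ is the existence of two independent loxodromic elements. By comparison, the proof in \cite{OTY} passes to the quotient by the finite radical, takes from \cite{DGO} a hyperbolically embedded pair of cyclic subgroups, and controls projections to them by the theorem of \cite{DGO} on isolated components of geodesic polygons. None of these results is needed here.

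In \cite{OTY}, each implication of part (b) rests on an equivariant Lipschitz retraction. One comes from a fundamental domain for the free subgroup, and the other from the Helly property and circumcenters in its Cayley tree. We replace the first by a count of separating edges and the second by an explicit integer-valued function. The count also gives slightly more: the elements $g_1,g_2$ in $\PP(2)$ themselves, rather than their squares, freely generate a strongly quasi-convex subgroup.

Several ideas below have earlier sources. Ping-pong with shadows goes back to Gromov \cite{Gro}, and the set-theoretic reading of (\ref{Eq:PP}) for $n=2$ appears in \cite[Section 3.5]{OTY}. Lemma \ref{Lem:fin} is a version of the count of ``bounded geometry elements'' by which Maher and Tiozzo \cite{MT} identify the Poisson boundary; a related finiteness condition was studied by Sun \cite{Sun}. Suprema of right translates in a bidual were used by Ding and Kunnawalkam Elayavalli \cite{DKE}. Measuring distance by nested thick walls is familiar from Bowditch's annulus systems \cite{Bow} and the curtains of \cite{PSZ}. The last paragraph of Section 3.4 is the usual argument that contraction implies the Morse property, as in \cite[Lemma 3.9]{OTY}. Finally, Lemma \ref{Lem:short} is a discrete variant of \cite[Lemma 3.10]{OTY}, and (\ref{Eq:h}) is McShane's extension formula \cite{McS}.

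Section 2 derives proper proximality from $\PP(n)$. Part (a) of Theorem \ref{Thm:main} is proved in Sections 3.1--3.3, and part (b) in Sections 3.4 and 3.5.

\section{Condition $\PP(n)$ and invariant states}

Let $G$ be a countably infinite group and let $Q=\ell^\infty(G)/c_0(G)$. Left and right translations induce commuting actions of $G$ on $Q$ and on the commutative von Neumann algebra $Q^{**}$. We write $\lambda$ for the left action and use the superscript $G_r$ for the fixed points of the right action. By \cite[Theorem 4.3]{BIP}, either of the following equivalent conditions may serve as the definition of \emph{proper proximality}:
\begin{enumerate}
\item[(P1)] $Q^{G_r}$ has no left-invariant state;
\item[(P2)] $(Q^{**})^{G_r}$ has no left-invariant state.
\end{enumerate}

\begin{prop}\label{Prop:prox}
If $G$ satisfies $\PP(n)$, then it is properly proximal.
\end{prop}

\begin{proof}
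Let $[X]\in Q^{**}$ be the projection defined by $X\subseteq G$. The projection $q_i=\bigvee_{g\in G}[A_ig]$ is right-invariant, and $[A_i]\le q_i\le [B_i]$ by admissibility. Hence (\ref{Eq:PP}) gives $\sum_i(\lambda_{g_i}q_i-q_i)\ge1$. A left-invariant state on $(Q^{**})^{G_r}$ would turn this into $0\ge1$.
\end{proof}

The next two remarks are not used later. They recall arguments from \cite[Section 2]{OTY}.

\begin{rem}
The bidual is only a convenience. Let $d$ be a proper left-invariant metric on $G$, and let $\emptyset\ne A\subseteq B\ne G$ be admissible. The positive function $\rho(x)=d(x,A)+d(x,G\setminus B)$ tends to infinity, since $\rho(x)\le R$ puts $x$ within $R$ of one of the finite sets $Ag\setminus B$ with $d(1,g)\le R$. Thus $d(\,\cdot\,,G\setminus B)/\rho$ is right-invariant modulo $c_0(G)$ and lies between $\one_A$ and $\one_B$. Using such functions (or constants, in the degenerate cases) in place of the $q_i$ verifies (P1) directly.
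\end{rem}

\begin{rem}
Conversely, (P1) implies $\PP(n)$ for some $n$. Let $V$ be the space of bounded real functions that are right-invariant modulo $c_0(G)$, and let $W$ be the span of all $\lambda_gu-u$ with $u\in V$, $g\in G$. If $\|1-w\|_\infty\ge1$ for all $w\in W$, the Hahn--Banach theorem gives a left-invariant mean on $V$. This mean vanishes on $V\cap c_0(G)$ because $G$ is infinite, contrary to (P1). So some $w=\sum_{i=1}^k(\lambda_{g_i}u_i-u_i)$ has positive infimum. After rescaling the $u_i$ and adding constants, $w\ge2k+1$ and $0\le u_i\le N$ for an integer $N$. The pairs $\{u_i\ge j\}\subseteq\{u_i>j-1\}$, $1\le j\le N$, are admissible, and their indicator functions sum over $j$ to $\lfloor u_i\rfloor$ and $\lceil u_i\rceil$. As $w-2k\ge1$, they witness $\PP(kN)$.
\end{rem}

\section{Tables and negative curvature}

\paragraph{3.1. A restatement of $\PP(2)$.} Definitions \ref{Def:PP} and \ref{Def:table} differ by a change of variables.

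\begin{lem}\label{Lem:table}
A group $G$ satisfies $\PP(2)$ if and only if some $a,b\in G$ admit a table.
\end{lem}

\begin{proof}
Match the two sets of data by
$$
g_1=a^{-1},\quad B_1=U_a,\quad A_1=G\setminus aU_{a^{-1}},\qquad
g_2=b^{-1},\quad B_2=U_b,\quad A_2=G\setminus bU_{b^{-1}}.
$$
Then (\ref{Eq:PP}) reads $\sum_{s\in\Sigma}\one_{U_s}\le1$, which is (T1). For $s=a,b$, condition (T2) says that $A_i\subseteq B_i$, and (T3) says that $A_ig^{-1}\setminus B_i$ is finite. The conditions for $s^{-1}$ are equivalent to those for $s$: in (T2), translate by $s$; in (T3), the bijection $x\mapsto sxg$ carries the solutions for $(s^{-1},g)$ to the solutions for $(s,g^{-1})$.
\end{proof}

\paragraph{3.2. Background on acylindrical actions.}
An isometric action of $G$ on a metric space $S$ is \emph{acylindrical} if for each $\e>0$ there are $R,N$ such that any two points at distance at least $R$ are both moved at most $\e$ by no more than $N$ elements of $G$. The group is \emph{acylindrically hyperbolic} if it has a non-elementary action of this kind on a hyperbolic space. For acylindrical actions, being non-elementary is equivalent to having two independent loxodromic elements $\alpha,\beta$ \cite[Theorem 1.1]{Osi}. For such elements and a point $o\in S$, the four sequences $\alpha^{\pm n}o$, $\beta^{\pm n}o$ converge to four distinct points of $\partial S$.

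Fix such an action and give $G$ the left-invariant pseudometric $d(x,y)=d_S(xo,yo)$. Write $|x|=d(1,x)$ and $(x,y)_w=\frac12\big(d(x,w)+d(y,w)-d(x,y)\big)$. We use only the following three facts.
\begin{enumerate}
\item[(H)] There is $\delta\ge0$ such that $\min\{(x,y)_w,(y,z)_w\}\le(x,z)_w+\delta$ for all $x,y,z,w\in G$. Written out, this is the four-point inequality
$$
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}+2\delta.
$$
\item[(A)] For each $\e>0$ there is $R$ such that $\{h\in G\mid d(1,h)\le\e,\ d(s,hs)\le\e\}$ is finite whenever $|s|\ge R$.
\item[(N)] There is $C\ge0$ for which one can find $a,b\in G$, with $|a|$ and $|b|$ arbitrarily large, such that $(s,t)_1\le C$ for all distinct $s,t\in\Sigma$.
\end{enumerate}
The first two are immediate from the definitions. For (N), take $a=\alpha^n$ and $b=\beta^n$; sequences converging to distinct boundary points have bounded Gromov products.

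\paragraph{3.3. Tables in acylindrically hyperbolic groups.} Acylindricity enters only through the following lemma.

\begin{lem}\label{Lem:fin}
For each $r\ge0$ there is $R$ such that, for any $s,g\in G$ with $|s|\ge R$, only finitely many $x\in G$ satisfy $(x,xg)_1\le r$ and $(x,xg)_s\le r$.
\end{lem}

\begin{proof}
Consider the thickened segment
$$
I=\{p\in G\mid(1,g)_p\le r\}=\{p\in G\mid |p|+d(p,g)\le|g|+2r\},
$$
and cut it into finitely many pieces according to the integer part of $|p|$. If $p,q$ lie in the same piece, then (H) gives
$$
d(p,q)+|g|\le\max\{|p|+d(q,g),\ |q|+d(p,g)\}+2\delta\le|g|+2r+1+2\delta.
$$
So every piece has diameter at most $\e=2r+1+2\delta$. Let $R$ be given by (A) for this $\e$.

The conditions on $x$ say that $x^{-1}$ and $x^{-1}s$ lie in $I$, so $x$ determines an ordered pair of pieces. If $x$ and $y$ determine the same pair, then $h=xy^{-1}$ satisfies $d(1,h)\le\e$ and $d(s,hs)\le\e$. By (A), each pair of pieces arises from only finitely many $x$.
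\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main} (a)]
Put $r=C+2\delta$, take $R$ from Lemma \ref{Lem:fin}, and choose $a,b$ as in (N) with $|a|,|b|>\max\{R,2r\}$. For $s\in\Sigma$, let
$$
U_s=\{x\in G\mid(x,s)_1>C+\delta\},\qquad\text{so that}\qquad sU_{s^{-1}}=\{x\in G\mid(x,1)_s>C+\delta\}.
$$
If $U_s$ meets $U_t$, then $(s,t)_1>C$ by (H), so $s=t$. This is (T1). Condition (T2) follows from
\begin{equation}\label{Eq:sum}
(x,s)_1+(x,1)_s=|s|>2r\qquad\forall\,x\in G.
\end{equation}
To check (T3), let $x\notin U_s$ and $y=xg\notin sU_{s^{-1}}$. Then $(y,s)_1>r$ and $(x,1)_s>r$ by (\ref{Eq:sum}), while (H) gives
$$
\min\{(x,y)_1,(y,s)_1\}\le(x,s)_1+\delta\le r,\qquad
\min\{(y,x)_s,(x,1)_s\}\le(y,1)_s+\delta\le r.
$$
Hence $(x,xg)_1\le r$ and $(x,xg)_s\le r$, and Lemma \ref{Lem:fin} leaves finitely many $x$. Thus $G$ satisfies $\PP(2)$ by Lemma \ref{Lem:table}. If $G$ is countable, Proposition \ref{Prop:prox} applies.
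\end{proof}

\paragraph{3.4. From tables to strongly quasi-convex subgroups.}
From now on, $G$ is any finitely generated group and $d$ is a word metric. An edge path in the Cayley graph is a \emph{$(\lambda,c)$-quasi-geodesic} if each of its subpaths $q$, with endpoints $q_\pm$, has length $\ell(q)\le\lambda d(q_-,q_+)+c$. A subgroup $F$ is \emph{strongly quasi-convex} if, for all $\lambda\ge1$ and $c\ge0$, the $(\lambda,c)$-quasi-geodesics with endpoints in $F$ all lie within some fixed distance of $F$. The choice of finite generating set does not matter \cite{Tra}. In view of Lemma \ref{Lem:table}, part (b) of Theorem \ref{Thm:main} is the combination of Propositions \ref{Prop:to} and \ref{Prop:from}.

\begin{prop}\label{Prop:to}
If $a,b\in G$ admit a table, then they freely generate a strongly quasi-convex subgroup $F$.
\end{prop}

\begin{proof}
No $U_s$ is empty. Otherwise $U_{s^{-1}}=G$ by (T2), and the remaining two sets would be empty, contrary to (T2). Moreover, $sU_t\subseteq U_s$ for $t\ne s^{-1}$, by (T1) and (T2). So a nonempty reduced word $s_1\cdots s_m$ maps $U_t$ into the disjoint set $U_{s_1}$ when $t\notin\{s_1,s_m^{-1}\}$. Therefore $F$ is free on $a,b$. We include $a,b$ in the generating set of $G$.

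For an oriented edge $e=(f,fs)$ of the Cayley tree of $F$, let $\bar e$ be the reversed edge and put $U_e=fU_s$. If $e'$ comes after $e$ in a reduced path, then
\begin{equation}\label{Eq:nest}
U_{e'}\subseteq G\setminus U_{\bar e}\subseteq U_e.
\end{equation}
For consecutive edges these inclusions are (T1) and (T2), and the general case follows by induction. For $x,y\in G$, let $\omega(x,y)$ be the number of oriented edges $e$ with $x\notin U_e$ and $y\notin U_{\bar e}$. This count has three properties.

\smallskip
(i) \emph{For each $g\in G$ there is a finite set $E_g\subseteq G$ such that $\omega(x,xg)\le4|E_g|$ for all $x$, and $\omega(x,xg)=0$ unless $x\in FE_g$.}
Let $E_g$ be the union over $s\in\Sigma$ of the finite sets in (T3). If an edge $(f,fs)$ is counted by $\omega(x,xg)$, then $f^{-1}x\in E_g$. Both claims follow.

\smallskip
(ii) \emph{$\omega(x,z)\le\omega(x,y)+\omega(y,z)+2$ for all $x,y,z\in G$.}
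An edge $e$ that is counted on the left but by neither term on the right satisfies $y\in U_e\cap U_{\bar e}$. By (\ref{Eq:nest}), this happens for at most one unoriented edge.

\smallskip
(iii) \emph{For each $D$ there is $K$ such that $d(x,y)\le\omega(x,y)+K$ whenever $x,y$ are within $D$ of $F$.}
Choose $f,f'\in F$ within $D$ of $x,y$, respectively. Call an edge $e=(t,ts)$ \emph{good} if $t\notin U_e$, that is, if $1\notin U_s$. By (T1), at least three of the four edges ending at any vertex are good. We can therefore prolong $[f,f']$ by one edge at each end to a reduced path $[t,t']$ whose first edge and reversed last edge are good. By (\ref{Eq:nest}), every edge of this path is counted by $\omega(t,t')$. Hence
$$
d(x,y)-2(D+1)\le d(t,t')\le\omega(t,t')\le\omega(t,x)+\omega(x,y)+\omega(y,t')+4,
$$
and (i) bounds $\omega(t,x)$ and $\omega(y,t')$ in terms of $D$.

\smallskip
Now fix $\lambda$ and $c$, and an integer $R\ge4\lambda$. By (i), there is an integer $D\ge1$ such that $\omega(x,y)=0$ whenever $d(x,y)\le R$ and $d(x,F)\ge D$. Take $K$ from (iii). On a $(\lambda,c)$-quasi-geodesic with endpoints in $F$, a vertex farther than $D$ from $F$ lies on a subpath $q$ that stays at distance at least $D$ from $F$ and has both endpoints at distance exactly $D$. Cutting $q$ into $\lceil\ell(q)/R\rceil$ pieces of length at most $R$ and applying (ii), we get $\omega(q_-,q_+)\le2\ell(q)/R$. Thus
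$$
\ell(q)\le\lambda\big(2\ell(q)/R+K\big)+c\le\ell(q)/2+\lambda K+c,
$$
and the quasi-geodesic stays within $D+2(\lambda K+c)$ of $F$.
\end{proof}

\paragraph{3.5. From strongly quasi-convex subgroups to tables.}
We first observe that adding shortcuts far from a strongly quasi-convex subgroup does not change distances in that subgroup.

\begin{lem}\label{Lem:short}
Let $F\le G$ be strongly quasi-convex. There are constants $M_k$, $k\ge1$, and an $F$-invariant integer-valued metric $d^*\le d$ on $G$ such that $d^*=d$ on $F$, and $d^*(x,y)=1$ whenever $d(x,y)=k$ and $d(x,F)>M_k$.
\end{lem}

\begin{proof}
Choose $M_k$ so that $(k,3k^2)$-quasi-geodesics with endpoints in $F$ stay within $M_k$ of $F$. Add to the Cayley graph an edge between $x$ and $y$ whenever $d(x,y)=k\ge2$ and $d(x,F)>M_k$, and let $d^*$ be the new graph metric. Only the equality on $F$ needs proof.

Let $x_0,\dots,x_m$ be a $d^*$-geodesic between distinct points of $F$, and put $k=\max_i d(x_i,x_{i+1})$. Join consecutive points by $d$-geodesics. If a subpath $q$ of the resulting path starts on $[x_i,x_{i+1}]$ and ends on $[x_j,x_{j+1}]$, then
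$$
\ell(q)\le k(j-i+1)\qquad\text{and}\qquad j-i=d^*(x_i,x_j)\le d(q_-,q_+)+2k.
$$
So the path is a $(k,3k^2)$-quasi-geodesic, and all $x_i$ lie within $M_k$ of $F$. A step of $d$-length $k$ is therefore not an added edge. Thus $k=1$ and $d(x_0,x_m)\le m$.
\end{proof}

\begin{prop}\label{Prop:from}
If a non-cyclic free subgroup $F\le G$ is strongly quasi-convex, then some $a,b\in F$ admit a table in $G$.
\end{prop}

\begin{proof}
Take $d^*$ and $M_k$ as constructed above. Geodesics with endpoints in $F$ stay within $M_1$ of $F$, so each $f\in F$ is a product of at most $d(1,f)$ elements of $F$ of $d$-length at most $2M_1+1$. Hence $F$ has a finite basis, and the corresponding tree metric satisfies $d_F\le Ld=Ld^*$ on $F$ for some integer $L\ge1$. For $x\in G$ and $t\in F$, put
\begin{equation}\label{Eq:h}
h_x(t)=\max_{f\in F}\big(d_F(t,f)-Ld^*(x,f)\big).
\end{equation}
The maximum exists, since the terms are integers not exceeding $Ld^*(x,t)$. By the triangle inequality, $|h_x(t)-h_y(t)|\le Ld^*(x,y)$. We think of $h_x(t)$ as a distance from $x$ to $t$ and again take shadows. Let $n=L+1$, let $a,b$ be the $n$th powers of two distinct basis elements, and for $s\in\Sigma$ set
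$$
U_s=\{x\in G\mid h_x(s)<h_x(1)+n\},\qquad\text{so that}\qquad sU_{s^{-1}}=\{x\in G\mid h_x(1)<h_x(s)+n\}.
$$

Condition (T2) is clear. For (T1), let $f$ attain the maximum defining $h_x(1)$. Unless $f$ and $s$ have the same first letter, $d_F(s,f)=d_F(1,f)+n$, and then $x\notin U_s$. So $x$ lies in at most one $U_s$.

To check (T3), let $x\notin U_s$ and $y=xg\notin sU_{s^{-1}}$, that is,
\begin{equation}\label{Eq:gap}
h_x(s)-h_x(1)\ge n,\qquad h_y(1)-h_y(s)\ge n.
\end{equation}
Adding these inequalities gives $2n\le2Ld^*(x,y)$, so $d^*(x,y)>1$. By Lemma \ref{Lem:short}, there is $f\in F$ with $d(x,f)\le M_k$, where $k=d(1,g)$. It remains to bound $d_F(1,f)$.

Let $u,v\in F$ attain the maxima defining $h_x(s)$ and $h_y(1)$, respectively. By (\ref{Eq:gap}), we have $d_F(s,u)\ge d_F(1,u)+n$ and $d_F(1,v)\ge d_F(s,v)+n$. Since $d_F(1,s)=n>0$, the vertices $u,1,s,v$ lie in this order on a geodesic of the tree. Therefore
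$$
h_x(s)+h_y(1)=n+d_F(u,v)-Ld^*(x,u)-Ld^*(y,v)\le n+Ld^*(x,y)\le n+Lk.
$$
On the other hand, testing both maxima at $f$ gives $h_x(s)+h_y(1)\ge d_F(1,f)-L(2M_k+k)$. Hence $d_F(1,f)\le n+2L(M_k+k)$. This leaves finitely many possibilities for $f$, and so for $x$.
\end{proof}

\end{document}
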